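\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bv}{{\bm v}}
\newcommand{\br}{{\bm r}}
\newcommand{\be}{{\bm e}}
\newcommand{\beps}{{\bm \epsilon}}
\newcommand{\bnu}{{\bm \nu}}
\newcommand{\hx}{\widehat{\bm x}}
\newcommand{\hy}{\widehat{\bm y}}
\newcommand{\one}{{\bm 1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\Lin}{L_{\mathrm{in}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pa}{pa}

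\begin{document}

\title{\textit{Consensus+Innovations} Distributed Kalman Filter: Unlimited Tracking Capacity and Nonconvergent Optimized Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the \textit{Consensus+Innovations} Kalman Filter (CIKF) of Das and Moura, in which networked agents track a linear random field and communicate once per observation. Its mean-squared error (MSE) was known to be bounded, for some choice of gains, when the norm of the dynamics matrix is below a threshold called the tracking capacity. We remove the threshold. For every globally detectable field and every connected network, the CIKF has bounded MSE with its own optimized gains, and exponentially convergent MSE with suitable constant gains. Detectability cannot be weakened. We then answer, in the negative, the open question of whether the distributed Riccati recursion that generates the optimized gains converges. For every scalar field with nonzero dynamics, there are networks of diameter two on which the recursion approaches a cycle of any prescribed period, has several attracting fixed points, or is chaotic. We also give an explicit oscillating instance that can be checked by hand.
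\end{abstract}

\begin{IEEEkeywords}
Kalman filter, distributed estimation, tracking capacity, Riccati equation, consensus, social learning.
\end{IEEEkeywords}

%==================================================================
\section{Introduction}
\label{sec:intro}

Two facts govern the long-run behavior of the centralized Kalman filter \cite{anderson}. If the model is detectable, the error covariance is bounded, however unstable the dynamics may be. If, in addition, the system noise is nondegenerate, the covariance converges to the unique positive semidefinite solution of an algebraic Riccati equation. We ask which of these facts survive when the fusion center is replaced by a network of agents that communicate once per observation.

We study this question for the \textit{Consensus+Innovations} Kalman Filter (CIKF) of Das and Moura \cite{dasmoura}. Its agents exchange estimates of a pseudo-state, a linear image of the field whose dimension is the rank of the global observation matrix. Theorem~3 of \cite{dasmoura} states that \emph{some} gains give bounded mean-squared error (MSE) if the dynamics matrix satisfies $\|A\|<C$, where $C$ is the tracking capacity. Theorem~4 of \cite{dasmoura} designs optimized gains, which minimize the MSE of each agent one step at a time and are computed from a distributed Riccati recursion. The first theorem does not cover the gains of the second, because minimizing the present errors need not minimize later ones.

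We prove three results, with no restriction on the size of $A$.
\begin{enumerate}
\item With the optimized gains, the MSE is bounded for every globally detectable model on every connected network (Theorem~\ref{thm:bounded}).
\item Under the same assumptions, there are constant gains with which the error covariance converges exponentially fast (Theorem~\ref{thm:constant}).
\item With the optimized gains, the error covariance need not converge, and the distributed algebraic Riccati equation may have several positive definite solutions (Theorem~\ref{thm:cycles}). This happens even for a scalar field observed by every agent, where $C=\infty$.
\end{enumerate}

Earlier single time-scale estimators fall into three groups, according to how their gains are chosen: (a) constant gains; (b) gains computed from covariance bounds; and (c) gains optimized with the exact joint error covariance.

In group (a), the notion of tracking capacity originates in \cite{khan}. Park and Martins \cite{park} and Mitra and Sundaram \cite{mitra} designed observers without any capacity limit, in which the agents exchange estimates of the state. The filter of \cite{yan} sends messages no longer than the global observation vector, but it requires a bound on the product of the unstable eigenvalues. Our Theorem~\ref{thm:constant} adapts the decomposition and the spanning trees of \cite{mitra}. What it adds is that pseudo-state messages and the CIKF updates suffice.

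Group (b) consists of the covariance intersection filters. They have bounded MSE under observability and invertibility conditions \cite{battistelli,he}, and their covariance bounds converge \cite{hu}. When $A$ is invertible and the pseudo-state determines the field, comparison with these filters is another route to boundedness of the optimized CIKF. Theorem~\ref{thm:bounded} needs neither hypothesis.

The optimized CIKF belongs to group (c). Boundedness and convergence of a related filter are asserted in \cite{das2022}, from the closed-loop matrix of each agent taken separately. Rego \cite{rego} observes convergence of the exact covariance recursion in numerical experiments and states it as an open problem. The scalar recursion also appears in social learning. Frongillo, Schoenebeck, and Tamuz \cite{fst} prove that it converges to a unique limit for a random walk on a complete graph, and leave general graphs open. Dasaratha, Golub, and Hak \cite{dgh} prove that it has a fixed point on every graph when $0<|A|\le1$. Theorem~\ref{thm:cycles} rules out general convergence and uniqueness in the settings of \cite{rego,fst,dgh}. Its construction builds on an example in \cite{dgh}, in which an observer cancels outdated information by comparing two groups that weight it differently. We place that mechanism in a feedback loop and solve the loop exactly.

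Sections~\ref{sec:model} and~\ref{sec:filter} set out the model and the filter. Section~\ref{sec:error} analyzes the errors, and Section~\ref{sec:capacity} removes the capacity limit. Section~\ref{sec:riccati} treats the distributed Riccati equation, Section~\ref{sec:numerical} works through an explicit instance, and Section~\ref{sec:conclusion} concludes. The proofs of the proposition, the lemmas, and the theorems are in the Appendix, in that order. They use only definitions from \cite{dasmoura}.

%==================================================================
\section{System, Observation, and Communication}
\label{sec:model}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\ran$ for the range of a matrix, and $\dagger$ for the Moore--Penrose inverse. The standard deviation of a scalar random variable $\xi$ is $\sd(\xi)$.

\subsection{Physical layer and cyber layer}

A field $\bx_i\in\R^M$ is observed by $N$ agents at times $i=0,1,\dots$:
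\begin{equation}
\bx_{i+1}=A\bx_i+\bv_i,\qquad \bz^n_i=H_n\bx_i+\br^n_i,\quad n=1,\dots,N.
\end{equation}
The global observation matrix $H$ stacks $H_1,\dots,H_N$. The agents communicate over a fixed graph $\mathcal G$, which we allow to be directed. Agent $n$ receives messages from the agents in $\Omega_n$, and $\overline\Omega_n=\Omega_n\cup\{n\}$.

\subsection{Modeling assumptions}

The model is known to all agents. The first assumption below is in force throughout.

\begin{assumption}[Gaussian noise]
\label{as:noise}
The vectors $\bx_0\sim\mathcal N(\overline\bx_0,\Sigma_0)$, $\bv_i\sim\mathcal N(0,V)$, and $\br^n_i\sim\mathcal N(0,R_n)$ are mutually independent, and $R=\operatorname{blockdiag}\{R_1,\dots,R_N\}$ is positive definite.
\end{assumption}

\begin{assumption}[Global detectability]
\label{as:detect}
We have $\rho_0<1$, where $\rho_0$ is the largest modulus of an unobservable eigenvalue of $(A,H)$, or $0$ if the pair is observable.
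\end{assumption}

\begin{assumption}[Connectedness]
\label{as:connect}
The graph $\mathcal G$ is strongly connected. Its diameter is denoted by $D$.
\end{assumption}

For undirected graphs, these are the assumptions of \cite{dasmoura}. The matrices $A$, $V$, and $\Sigma_0$ may be singular.

%==================================================================
\section{Distributed Filtering and Prediction}
\label{sec:filter}

This section recalls the filter of \cite{dasmoura}.

\subsection{Pseudo-state model}

Put
\[
\overline H_n=H_n^TR_n^{-1}H_n,\qquad G=\sum_{n=1}^N\overline H_n,\qquad \widetilde H_n=\overline H_nG^\dagger .
\]
The pseudo-state is $\by_i=G\bx_i$, and the pseudo-observations are $\widetilde\bz^n_i=H_n^TR_n^{-1}\bz^n_i$. Whatever $R$ is,
\begin{equation}
\label{eq:ranges}
\ran\overline H_n=\ran H_n^T\subseteq\ran H^T=\ran G .
\end{equation}
Hence $\widetilde H_nG=\overline H_n$. In particular, the matrix $\check H_n=\overline H_n(I-G^\dagger G)$ of \cite{dasmoura} is zero, and we omit it.

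\subsection{\textit{Consensus+Innovations} Kalman Filter (CIKF)}

Each agent starts from $\hx^n_{0|-1}=\overline\bx_0$ and $\hy^n_{0|-1}=G\overline\bx_0$. At time $i$, it broadcasts $\hy^n_{i|i-1}$. Let $\widetilde\bnu^n_i$ stack the consensus terms $\hy^l_{i|i-1}-\hy^n_{i|i-1}$, $l\in\Omega_n$, and the innovation $\widetilde\bz^n_i-\widetilde H_n\hy^n_{i|i-1}$. With deterministic gains $\widehat B^n_i$ and $K^n_i$, the updates are
\begin{align}
\hy^n_{i|i}&=\hy^n_{i|i-1}+\widehat B^n_i\widetilde\bnu^n_i, \label{eq:yf}\\
\hx^n_{i|i}&=\hx^n_{i|i-1}+K^n_i\bnu^n_i,\qquad \bnu^n_i=\hy^n_{i|i}-G\hx^n_{i|i-1}, \label{eq:xf}\\
\hy^n_{i+1|i}&=GAG^\dagger\hy^n_{i|i}+GA(I-G^\dagger G)\hx^n_{i|i},\qquad \hx^n_{i+1|i}=A\hx^n_{i|i}. \label{eq:pred}
\end{align}
The errors $\be^n_{i|j}=\by_i-\hy^n_{i|j}$ and $\beps^n_{i|j}=\bx_i-\hx^n_{i|j}$ are zero-mean Gaussian. We write $\Sigma_{i|i-1}$ for the joint covariance of $\beps^1_{i|i-1},\dots,\beps^N_{i|i-1}$. By \eqref{eq:pred},
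\begin{equation}
\label{eq:errpred}
\beps^n_{i+1|i}=A\beps^n_{i|i}+\bv_i .
\end{equation}

\subsection{Optimized gains}

The optimized gains minimize first $\E\|\be^n_{i|i}\|^2$ and then $\E\|\beps^n_{i|i}\|^2$:
\begin{equation}
\label{eq:gains}
\widehat B^n_i=\E\big[\be^n_{i|i-1}(\widetilde\bnu^n_i)^T\big]\,\E\big[\widetilde\bnu^n_i(\widetilde\bnu^n_i)^T\big]^\dagger,\qquad
K^n_i=\E\big[\beps^n_{i|i-1}(\bnu^n_i)^T\big]\,\E\big[\bnu^n_i(\bnu^n_i)^T\big]^\dagger .
\end{equation}
Expanding the expectations in blocks gives the formulas of \cite[Theorem~4]{dasmoura}. We use pseudo-inverses because the covariances can be singular; at time $0$, for instance, all consensus terms vanish. Every other minimizer gives the same estimates almost surely. We call \eqref{eq:yf}--\eqref{eq:pred} with the gains \eqref{eq:gains} the \emph{optimized CIKF}.

%==================================================================
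\section{Error Analysis}
\label{sec:error}

Throughout this section the gains are optimized. We bound the error one linear functional at a time, which avoids any estimate of the gains themselves. The first step is that the two estimates held by an agent always agree.

\begin{lemma}
\label{lem:consistent}
Almost surely, $\hy^n_{i|i-1}=G\hx^n_{i|i-1}$ and $\hy^n_{i|i}=G\hx^n_{i|i}$ for all $n$ and $i$.
\end{lemma}

As a result, the filtered estimate is at least as accurate as each of its inputs, on every functional which that input carries.

\begin{lemma}
\label{lem:compare}
For all $n$ and $i$,
\begin{align}
\sd(c^T\beps^n_{i|i})&\le\sd(c^T\beps^n_{i|i-1}) &&\text{for } c\in\R^M, \label{eq:own}\\
\sd(c^T\beps^n_{i|i})&\le\sd(c^T\beps^l_{i|i-1}) &&\text{for } c\in\ran H^T,\ l\in\Omega_n, \label{eq:nbr}\\
\sd(c^T\beps^n_{i|i})&\le(h^TR_nh)^{1/2} &&\text{for } c=H_n^Th. \label{eq:obs}
\end{align}
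\end{lemma}

These inequalities carry accuracy across one link every $M$ steps. Let $\mathcal Y^n_d$ be the sum of the spaces $\ran H_j^T$ over all agents $j$ that have a path of length at most $d$ to $n$. For a subspace $\mathcal Y$, let $\langle\mathcal Y\rangle$ be the smallest $A^T$-invariant subspace containing it.

\begin{lemma}
\label{lem:spread}
For every $c\in\langle\mathcal Y^n_d\rangle$ there is a constant $\kappa$, independent of $V$, $R$, and $\Sigma_0$, such that
\[
\Var(c^T\beps^n_{i|i-1})\le\kappa\,(\|V\|+\|R\|)\qquad\text{for all } i\ge M(d+1).
\]
\end{lemma}

%==================================================================
\section{Tracking Capacity}
\label{sec:capacity}

\subsection{The earlier threshold}

The tracking capacity of \cite[Theorem~3]{dasmoura} is
\[
C=\sup_{B^{\mathcal C},B^{\mathcal I}}\frac{\lambda_{\min}}{\lambda_{\max}\,\|I-B^{\mathcal C}-B^{\mathcal I}\widetilde D_H\|}.
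\]
Here $\lambda_{\min}$ and $\lambda_{\max}$ are the extreme nonzero eigenvalues of $G$, and $\widetilde D_H=\operatorname{blockdiag}\{\widetilde H_n\}$. The innovation gain $B^{\mathcal I}$ is block diagonal. The consensus gain $B^{\mathcal C}$ follows the graph and has zero block row sums. This threshold is restrictive as soon as one agent observes only part of the field.

\begin{proposition}
\label{prop:old}
If some $H_n$ has rank less than $M$, then $C\le\sqrt N$. If $G$ is singular, then $C\le1$, so the condition $\|A\|<C$ admits only stable fields.
\end{proposition}

\subsection{Optimized gains track every detectable field}

\begin{theorem}
\label{thm:bounded}
Let Assumptions~\ref{as:noise}--\ref{as:connect} hold, and let $\rho_0<\varrho<1$. There is a constant $\kappa=\kappa(A,H,\mathcal G,\varrho)$ such that the optimized CIKF satisfies
\begin{equation}
\label{eq:main}
\E\|\beps^n_{i|i}\|^2\le\E\|\beps^n_{i|i-1}\|^2\le\kappa\big(\|V\|+\|R\|+\varrho^{2i}\|\Sigma_0\|\big)
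\end{equation}
for every agent $n$ and every $i\ge M(D+1)$. If $(A,H)$ is observable, the term in $\Sigma_0$ can be omitted.

Conversely, if Assumption~\ref{as:detect} fails and $V$ is positive definite, then no estimator based on the observations has bounded MSE.
\end{theorem}

Thus the optimized CIKF tracks every field that the centralized filter can track under nondegenerate system noise.

\begin{remark}
The time $M(D+1)$ cannot be lowered. Let $A$ permute the coordinates cyclically, $V=I$, and $\Sigma_0=tI$. Let $\mathcal G$ be a path in which only an end agent takes measurements, and only of the first coordinate. Then $(A,H)$ is observable. The coordinates of $A^{-i}\bx_i$ are independent random walks, and they are measured and communicated in turn. Information on each walk therefore advances one link every $M$ steps. The far end first updates the last walk at time $M(D+1)-1$, so its prediction MSE at that time is at least $t$, which is arbitrary.
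\end{remark}

\begin{remark}
The proof of \eqref{eq:main} uses only \eqref{eq:errpred} and Lemma~\ref{lem:compare}. It therefore also applies to minimum-variance filters that exchange full state predictions, as in \cite{das2022,rego}. On an arbitrary directed graph, it bounds the MSE of agent $n$ whenever the field is detectable from the agents that have a path to $n$.
\end{remark}

\subsection{Constant gains give convergence}

\begin{theorem}
\label{thm:constant}
Let Assumptions~\ref{as:noise}--\ref{as:connect} hold, and let $\rho_0<\varrho<1$. There are constant gains $\widehat B^n$, $K^n$ and a matrix $\Sigma_\infty$ such that, for every $\Sigma_0$, the CIKF satisfies $\Sigma_{i|i-1}=\Sigma_\infty+O(\varrho^{2i})$.
\end{theorem}

%==================================================================
\section{Distributed Riccati Equation}
\label{sec:riccati}

A full analog of the centralized theory would combine Theorems~\ref{thm:bounded} and~\ref{thm:constant}: with the optimized gains, the covariance would converge to a unique limit. We show that this is false.

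\subsection{The scalar recursion}

From now on, $M=1$, $A=a\ne0$, $V=1$, $\Sigma_0>0$, and $H_n=1$ for all $n$. Then $C=\infty$, as we see by taking $B^{\mathcal C}=0$ and $B^{\mathcal I}=\widetilde D_H^{-1}$. By Lemma~\ref{lem:consistent}, agent $n$ forms the combination of its observation and the predictions in $\overline\Omega_n$ that has least error variance, subject to the weights summing to one.

Let $\mathcal P$ be the cone of positive definite $N\times N$ matrices. For $\Sigma\in\mathcal P$, let $\Sigma_{[n]}$ be its principal submatrix on $\overline\Omega_n$, and put
\[
b_n=\big(\one^T\Sigma_{[n]}^{-1}\one\big)^{-1},\qquad k_n=\frac{b_n}{b_n+R_n}.
\]
Here $b_n$ is the error variance of the fused prediction, and $k_n$ is the weight on the observation. Let $W$ have $n$th row $(1-k_n)b_n\one^T\Sigma_{[n]}^{-1}$ on $\overline\Omega_n$ and zero elsewhere. The distributed Riccati recursion is $\Sigma_{i+1|i}=\Phi(\Sigma_{i|i-1})$, where
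\begin{equation}
\label{eq:riccati}
\Phi(\Sigma)=a^2\Big(W\Sigma W^T+\diag\{k_n(1-k_n)b_n\}\Big)+\one\one^T .
\end{equation}
The initial covariance $\Sigma_0\one\one^T$ is singular. Its image is given by \eqref{eq:riccati} with $b_n=\Sigma_0$ and $W=\diag\{1-k_n\}$.

Recursion \eqref{eq:riccati} is the scalar case of \cite[eq.~(9)]{rego}. Written for filter covariances, it is the best response dynamics of \cite{fst} when $a=1$, and the map of \cite{dgh} with memory one when $|a|\le1$.

\subsection{A network with one-dimensional dynamics}

Fix an integer $J\ge1$ and positive numbers $s,\tau_1,\tau_2,\delta$. Our network is undirected and has $N=3J+2$ agents.
\begin{itemize}
\item The \emph{core} is a complete graph on two groups $\mathcal C_1$ and $\mathcal C_2$ of $J$ agents each. Their noise variances are $\tau_1$ and $\tau_2$, respectively.
\item Each $j\in\mathcal C_1$ is linked to its own \emph{feeder} $j'$, with noise variance $1/s$.
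\item The \emph{relay} is linked to the whole core, and has noise variance $1/\delta$.
\item The \emph{hub} is linked to the relay and to all feeders, and has noise variance $\delta$.
\end{itemize}
The diameter is two. We write $\Phi_\delta$ for the map \eqref{eq:riccati} of this network. It extends to $\delta=0$, with $k_n=1$ at the hub and $k_n=0$ at the relay.

When $\delta=0$, the relay gives the core the exact value of the field two steps back. The core agents use each other's messages to estimate the next increment of the field. Let $L$ be the precision of the estimate that they can all form. Each message is contaminated by the previous error of its sender, with a coefficient $\gamma_1$ or $\gamma_2$ that depends on the group. The contamination can be canceled only to the extent that these coefficients differ, and they depend in turn on the previous value of $L$. Precisely, define
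\[
\gamma_1=\frac{a\tau_1}{L+a^2+s},\qquad \gamma_2=\frac{a\tau_2}{L+a^2},\qquad
\pi_1=\frac{J}{\tau_1+s\gamma_1^2},\qquad \pi_2=\frac J{\tau_2},
\]
and
\begin{equation}
\label{eq:phi}
\phi(L)=1+\frac{\pi_1+\pi_2+L\pi_1\pi_2(\gamma_1-\gamma_2)^2}{1+L(\pi_1\gamma_1^2+\pi_2\gamma_2^2)},\qquad
\Lin=\frac1{\Sigma_0}+\frac J{\tau_1}+\frac J{\tau_2}.
\end{equation}

We read $L$ off the error of a fixed agent $n_*\in\mathcal C_2$, whose filter MSE at time $i$ we denote by $\MSE_i$. The function
\[
\chi(L)=\Big(\frac{L}{L+a^2}+\frac1{\tau_2}\Big)^{-1}
\]
is a decreasing diffeomorphism of $(0,\infty)$ onto an open interval. Put $\ell(\Sigma)=\chi^{-1}\big((\Sigma^{n_*n_*}-1)/a^2\big)$, where $\Sigma^{n_*n_*}$ is the diagonal entry of agent $n_*$, on the open set where this is defined. Let $L_i=\ell(\Sigma_{i+2|i+1})$. Whenever $L_i$ is defined, \eqref{eq:errpred} gives
\begin{equation}
\label{eq:readout}
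\MSE_{i+1}=\chi(L_i).
\end{equation}
Powers of maps below denote iterates.

\begin{lemma}
\label{lem:reduce}
The map $\Phi_\delta$ sends $\mathcal P$ into $\mathcal P$ and is smooth in $(\delta,\Sigma)$ for $\delta\ge0$. Likewise, $\Sigma_{1|0}$ lies in $\mathcal P$ and is smooth in $(\delta,\Sigma_0)$. There is a smooth curve $\Psi:(0,\infty)\to\mathcal P$ with the following properties.
\begin{enumerate}
\item[(a)] $\ell(\Psi(L))=L$ and $\Phi_0(\Psi(L))=\Psi(\phi(L))$. Also, $1\le\phi(L)\le\overline L:=1+J/\tau_1+J/\tau_2$.
\item[(b)] $\Phi_0^3$ maps all of $\mathcal P$ into the curve.
\item[(c)] For $\delta=0$, the CIKF initialization gives $\Sigma_{2|1}=\Psi(\Lin)$.
\end{enumerate}
\end{lemma}

The case $\delta=0$ violates Assumption~\ref{as:noise}. The next lemma transfers its behavior to $\delta>0$.

\begin{lemma}
\label{lem:persist}
Fix $a,J,s,\tau_1,\tau_2$.
\begin{enumerate}
\item[(a)] Suppose that $\phi^p(L_*)=L_*$ and $\vartheta=(\phi^p)'(L_*)\ne1$. For small $\delta$, the map $\Phi_\delta^p$ has a fixed point that tends to $\Psi(L_*)$ as $\delta\to0$. If $|\vartheta|<1$, this point is attracting. If, moreover, the $\phi$-orbit of $\Lin$ converges to the cycle of $L_*$, then for small $\delta$ the covariances $\Sigma_{i|i-1}$ converge to the cycle of this point.
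\item[(b)] Let $\eta>0$, and let $\Sigma_0$ range over a compact subset of $(0,\infty)$. For all small $\delta$, every $L_i$ with $i\ge0$ is defined and continuous in $\Sigma_0$, and
\[
|L_0-\Lin|<\eta,\qquad |L_{i+1}-\phi(L_i)|<\eta\quad\text{for all } i\ge0 .
\]
\end{enumerate}
\end{lemma}

It remains to choose the parameters. Given $\alpha,\beta>0$ and a large integer $m$, put $\mu=1/(\alpha(1+a^2))$ and
\begin{equation}
\label{eq:scaling}
s=m^{-3},\qquad \tau_2=m^2,\qquad \tau_1=(1+\mu s)m^2,\qquad J=\big\lceil 2(1+a^2)\beta\mu^{-2}m^8\big\rceil .
\end{equation}
We use the coordinate $\zeta$ and the unimodal map $f$ given by
\begin{equation}
\label{eq:f}
\zeta(L)=1-\frac{1}{\mu(L+a^2)},\qquad f(t)=1-\frac{\alpha}{1+\beta t^2}.
\end{equation}
The function $\zeta$ maps $(0,\infty)$ diffeomorphically onto an open interval that contains $[1-\alpha,1)$.

\begin{lemma}
\label{lem:scale}
Under \eqref{eq:scaling}, the following hold as $m\to\infty$.
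\begin{enumerate}
\item[(a)] The maps $f_m=\zeta\circ\phi\circ\zeta^{-1}$ converge to $f$ in $C^1$ on compact subsets of $\zeta((0,\infty))$.
\item[(b)] For fixed $\Sigma_0$, we have $\zeta(\phi^2(\Lin))\to f(1)$. For $\Sigma_0=m^{-9}$, we have $\zeta(\phi^3(\Lin))\to f(1)$.
\end{enumerate}
\end{lemma}

\subsection{Cycles, multiple solutions, and chaos}

\begin{theorem}
\label{thm:cycles}
Let $M=1$, $A=a\neq0$, and $V=1$. For the optimized CIKF, each of the following occurs on some undirected network of diameter two in which every agent has $H_n=1$ and $0<R_n<\infty$. Here $\MSE_i$ is the filter MSE of one fixed agent.
\begin{enumerate}
\item[(a)] \emph{Cycles.} For prescribed $p\ge2$ and $\Sigma_0>0$, the covariances $\Sigma_{i|i-1}$ converge to an attracting cycle of least period $p$. The sequence $\MSE_i$ has exactly $p$ limit points, and
\[
\limsup_{i\to\infty}\MSE_i\ \ge\ \Big(1+\frac{a^2}3\Big)\liminf_{i\to\infty}\MSE_i\ >\ 0 .
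\]
\item[(b)] \emph{Multiple solutions.} The equation $\Phi(\Sigma)=\Sigma$ has at least three positive definite solutions, two of which are attracting.
\item[(c)] \emph{Chaos.} There are disjoint compact intervals $E_0$ and $E_1$ with the following property. For every binary sequence $(\sigma_k)_{k\ge0}$, some $\Sigma_0\in(0,1]$ gives $\MSE_{5+2k}\in E_{\sigma_k}$ for all $k\ge0$.
\end{enumerate}
\end{theorem}

The theorem includes stable fields, so the failure comes from the gain optimization and not from instability. For $a=1$, diameter two is the least possible, by the convergence theorem for complete graphs \cite[Theorem~8]{fst}. For $|a|\le1$, part (b) shows that the stationary linear equilibrium of \cite{dgh} need not be unique. In part (c), a sequence that is not eventually periodic gives an MSE that approaches no cycle at all.

%==================================================================
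\section{Numerical Evaluation}
\label{sec:numerical}

\subsection{Model specifications}

The following instance does not use the limit $m\to\infty$. Take a random walk, $a=1$, with $\Sigma_0=1$, $J=5000$, $s=10$, and $\tau_1=\tau_2=20$. All core agents then have identical sensors, and $\Lin=501$. With $X=(L+11)^2$ and $Y=(L+1)^2$, equation \eqref{eq:phi} becomes
\begin{equation}
\label{eq:example}
\phi(L)=1+250\,\frac{10^7L+Y(2X+200)}{10^5L(X+Y+200)+Y(X+200)} .
\end{equation}
Table~\ref{tab:orbit} lists the first iterates.

\begin{table}[h]
\centering
\caption{Iterates of \eqref{eq:example} and the resulting MSE for $\delta=0$, rounded}
\label{tab:orbit}
\begin{tabular}{c|ccccccc}
$i$ & 0&1&2&3&4&5&6\\ \hline
$L_i$ & 501&2.33&65.3&3.59&58.6&4.08&56.2\\
$\MSE_{i+1}$ & 0.95&1.33&0.97&1.20&0.97&1.17&0.97
\end{tabular}
\end{table}

\subsection{The oscillation persists}

Put $\psi(L)=25000/(X+Y+200)$. Then
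\[
1+\psi(L)\le\phi(L)\le1+\psi(L)+\frac{Y}{200L}.
\]
The lower bound holds because the fraction in \eqref{eq:example} lies between $100/(X+Y+200)<1$ and $(2X+200)/(X+200)>1$. The upper bound follows by dropping the last term of the denominator. For $L\ge1$, the function $\psi$ decreases and $Y/L$ increases. Evaluating them at the endpoints gives
\[
\phi([1,6])\subseteq[47.4,\,72.9],\qquad \phi([47,73])\subseteq[2.9,\,5.7],\qquad 1<\phi(501)<4 .
\]
By Lemma~\ref{lem:persist}(b), for every sufficiently small $\delta>0$ we have $L_i\in[1,6]$ for odd $i$, and $L_i\in[47,73]$ for even $i\ge2$. By \eqref{eq:readout}, the MSE is at least $\chi(6)=140/127>1.10$ at all even times $i\ge2$. It is at most $\chi(47)=240/247<0.98$ at all odd times $i\ge3$.

%==================================================================
\section{Conclusions}
\label{sec:conclusion}

\noindent\textbf{Summary:} The optimized CIKF inherits the boundedness of the centralized Kalman filter under the same detectability condition. It inherits neither convergence nor uniqueness of the steady state. Suitable constant gains restore convergence.

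\noindent\textbf{Contributions:} (a) We remove the tracking capacity from \cite[Theorem~3]{dasmoura} and prove the error bound for the optimized gains themselves, allowing singular $A$ and $G$. (b) We give convergent constant gains that use only pseudo-state messages. (c) We show that the distributed Riccati recursion can have cycles of every period, several attracting fixed points, and chaotic orbits. Computing steady-state gains by iterating it until it settles may therefore never terminate.

Our counterexamples are large and contain a dense core. We do not know whether they exist on trees, or whether the Riccati equation always has at least one solution for a partially observed vector field.

%==================================================================
\appendix

\begin{center}\textbf{Proof of Proposition}\end{center}

\subsection{Proof of Proposition~\ref{prop:old}}

Let $F=I-B^{\mathcal C}-B^{\mathcal I}\widetilde D_H$. Since $B^{\mathcal C}(\one\otimes y)=0$, the $n$th block of $F(\one\otimes y)$ equals $y$ whenever $\widetilde H_ny=0$.

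If $G$ is singular, a nonzero $y\in\ker G=\ker G^\dagger$ has this property for every $n$, so $\|F\|\ge1$. If $G$ is invertible and $H_nx=0$ for some $x\ne0$, then $y=Gx$ has it for that $n$, so $\|F\|\ge1/\sqrt N$. Both claims follow from $\lambda_{\min}\le\lambda_{\max}$. \qed

\begin{center}\textbf{Proof of Lemmas}\end{center}

For a zero-mean random vector $\bnu$, let $\mathsf P_{\bnu}$ be the orthogonal projection, in the space of square integrable random variables, onto the span of the entries of $\bnu$. It acts on vectors entrywise. The gains \eqref{eq:gains} satisfy
\begin{equation}
\label{eq:proj}
\widehat B^n_i\widetilde\bnu^n_i=\mathsf P_{\widetilde\bnu^n_i}\be^n_{i|i-1},\qquad K^n_i\bnu^n_i=\mathsf P_{\bnu^n_i}\beps^n_{i|i-1}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:consistent}}

We drop the index $n$ and use induction on $i$. Suppose that $\hy_{i|i-1}=G\hx_{i|i-1}$, as is the case for $i=0$. Then $\be_{i|i-1}=G\beps_{i|i-1}$, and $\bnu_i=\hy_{i|i}-\hy_{i|i-1}=\mathsf P_{\widetilde\bnu_i}\be_{i|i-1}$. The entries of $\bnu_i$ lie in the span of those of $\widetilde\bnu_i$, so
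\[
GK_i\bnu_i=\mathsf P_{\bnu_i}\be_{i|i-1}=\mathsf P_{\bnu_i}\mathsf P_{\widetilde\bnu_i}\be_{i|i-1}=\bnu_i .
\]
Hence $G\hx_{i|i}=G\hx_{i|i-1}+\bnu_i=\hy_{i|i}$. Substitution in \eqref{eq:pred} gives $\hy_{i+1|i}=GA\hx_{i|i}=G\hx_{i+1|i}$. \qed

\subsection{Proof of Lemma~\ref{lem:compare}}

Inequality \eqref{eq:own} follows from the second identity in \eqref{eq:proj}.

By Lemma~\ref{lem:consistent} and the first identity, $G\beps^n_{i|i}=(I-\mathsf P_{\widetilde\bnu^n_i})G\beps^n_{i|i-1}$. Thus, for $c\in\ran G$ and any linear combination $\xi$ of the entries of $\widetilde\bnu^n_i$,
\begin{equation}
\label{eq:best}
\sd(c^T\beps^n_{i|i})\le\sd(c^T\beps^n_{i|i-1}-\xi).
\end{equation}
The blocks of $\widetilde\bnu^n_i$ are $G(\beps^n_{i|i-1}-\beps^l_{i|i-1})$, $l\in\Omega_n$, and $\overline H_n\beps^n_{i|i-1}+H_n^TR_n^{-1}\br^n_i$. The choice $\xi=c^T(\beps^n_{i|i-1}-\beps^l_{i|i-1})$ gives \eqref{eq:nbr}.

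If $c=H_n^Th$, then $c=\overline H_ng$ for some $g$, by \eqref{eq:ranges}. Let $\xi$ be $g^T$ times the last block. The square of the right side of \eqref{eq:best} is then $g^T\overline H_ng$. By the Cauchy--Schwarz inequality,
\[
g^T\overline H_ng=g^TH_n^Th\le(g^T\overline H_ng)^{1/2}(h^TR_nh)^{1/2},
\]
which gives \eqref{eq:obs}. \qed

\subsection{Proof of Lemma~\ref{lem:spread}}

Let $\mathcal U^n_k$ be the set of $c\in\R^M$ for which some constant $\kappa$ satisfies $\Var(c^T\beps^n_{i|i-1})\le\kappa(\|V\|+\|R\|)$ for all $i\ge k$ and all admissible $V,R,\Sigma_0$. Define $\mathcal W^n_k$ in the same way with $\beps^n_{i|i}$. These sets are subspaces, by the triangle inequality for $\sd$, and they increase with $k$. Lemma~\ref{lem:compare} and \eqref{eq:errpred} give
\begin{equation}
\label{eq:incl}
\mathcal W^n_k\supseteq\mathcal U^n_k+\ran H_n^T+\sum_{l\in\Omega_n}\big(\mathcal U^l_k\cap\ran H^T\big),\qquad
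\mathcal U^n_{k+1}\supseteq\{c:A^Tc\in\mathcal W^n_k\}.
\end{equation}

We claim that, for every subspace $\mathcal Y$,
\begin{equation}
\label{eq:claim}
\mathcal Y\subseteq\mathcal W^n_k\quad\Longrightarrow\quad\langle\mathcal Y\rangle\subseteq\mathcal U^n_{k+M}.
\end{equation}
Put $\mathcal Z_0=\{0\}$ and $\mathcal Z_{t+1}=\{c:A^Tc\in\mathcal Z_t+\mathcal Y\}$. By \eqref{eq:incl} and induction, $\mathcal Z_t\subseteq\mathcal U^n_{k+t}$. The spaces $\mathcal Z_t$ increase, and they stay constant after the first repetition. So $\mathcal Z=\mathcal Z_M$ satisfies $\mathcal Z=\{c:A^Tc\in\mathcal Z+\mathcal Y\}$. The preimage of a subspace under a square matrix has at least the dimension of that subspace. Hence $\dim\mathcal Z\ge\dim(\mathcal Z+\mathcal Y)$. It follows that $\mathcal Y\subseteq\mathcal Z$, and then that $A^T\mathcal Z\subseteq\mathcal Z$. This proves \eqref{eq:claim}.

It now suffices to show that $\mathcal Y^n_d\subseteq\mathcal W^n_{Md}$ for all $n$. For $d=0$, this is contained in \eqref{eq:incl}. If it holds for $d$, then \eqref{eq:claim} gives $\mathcal Y^l_d\subseteq\mathcal U^l_{M(d+1)}\cap\ran H^T$ for all $l$. By \eqref{eq:incl},
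\[
\mathcal Y^n_{d+1}=\ran H_n^T+\sum_{l\in\Omega_n}\mathcal Y^l_d\subseteq\mathcal W^n_{M(d+1)},
\]
which completes the induction. \qed

\subsection{Proof of Lemma~\ref{lem:reduce}}

\emph{Regularity.} The weight $k_n$ equals $b_n/(b_n+\delta)$ at the hub and $\delta b_n/(1+\delta b_n)$ at the relay. So \eqref{eq:riccati} is smooth up to and including $\delta=0$.

For $\delta>0$, its diagonal term is positive definite. For $\delta=0$, suppose that $c^T\Phi_0(\Sigma)c=0$. The diagonal term forces $c$ to vanish outside the hub and the relay. The row of $W$ at the hub is zero, so $0=c^TW\Sigma W^Tc=b_{\mathrm{relay}}c_{\mathrm{relay}}^2$. Finally, $\one^Tc=0$ gives $c=0$. The same argument applies to the first step from $\Sigma_0\one\one^T$.

\emph{The errors for $\delta=0$.} Put $w_0=x_0-\overline x_0$, and $w_i=v_{i-1}$ for $i\ge1$. Let $u^n_i$ be the element of least variance in the affine hull of $\{\epsilon^l_{i|i}:l\in\overline\Omega_n\}$. By \eqref{eq:errpred}, the fused prediction of agent $n$ at time $i$ has error $au^n_{i-1}+w_i$. Therefore
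\begin{equation}
\label{eq:scalarerr}
\epsilon^n_{i|i}=(1-k_n)(au^n_{i-1}+w_i)-k_nr^n_i,\qquad b_n=\Var w_i+a^2\Var u^n_{i-1}.
\end{equation}
This holds for $i\ge1$, whatever the initial covariance. The filter error of the hub is always zero, so $u^n_{i-1}=0$ for every agent outside the core. Under the CIKF initialization, both statements also hold for $i=0$, with all $u^n_{-1}=0$.

At any such time $i$, the errors of the relay, of a feeder $j'$, and of a core agent $j$ are, respectively,
\[
w_i,\qquad w_i-k_{j'}(w_i+r^{j'}_i),\qquad w_i-k_j(w_i+\xi^j_i),\quad\text{where}\quad \xi^j_i=r^j_i-\frac{aR_j}{b_j}u^j_{i-1}.
\]
The weights $k_{j'}$ and $k_j$ are nonzero. The vector $\xi_i=(\xi^j_i)_j$ is independent of $w_i$ and of the feeder noises at time $i$. Its covariance satisfies $\Xi_i\succeq\diag\{R_j\}$.

The affine hull seen by a core agent $j$ is thus $w_i$ plus the span of all $w_i+\xi^l_i$ with $l$ in the core, together with $w_i+r^{j'}_i$ if $j\in\mathcal C_1$. So $u^j_i$ is the residual of $w_i$ after regression on these variables. Put $s_j=s$ on $\mathcal C_1$ and $s_j=0$ on $\mathcal C_2$; terms with the factor $s_j=0$ are absent. Gaussian regression gives
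\begin{equation}
\label{eq:type}
u^j_i=\frac{\omega_i-s_jr^{j'}_i}{L+s_j},
\end{equation}
where
\begin{equation}
\label{eq:Lomega}
L=\frac1{\Var w_i}+\one^T\Xi_i^{-1}\one,\qquad \omega_i=\frac{w_i}{\Var w_i}-\one^T\Xi_i^{-1}\xi_i .
\end{equation}
The variable $\omega_i$ has variance $L$ and is independent of the feeder noises at time $i$. In particular, $\Var u^j_i=1/(L+s_j)$.

\emph{The curve.} For any $L>0$, formula \eqref{eq:type}, with $\omega_i$ of variance $L$ and independent of the feeder noises, determines the joint law of all the $u^n_i$. By \eqref{eq:scalarerr} at time $i+1$ and \eqref{eq:errpred}, it determines $\Sigma_{i+2|i+1}$ as a smooth function of $L$. Call this matrix $\Psi(L)$. It is positive definite by the argument for regularity.

At agent $n_*$ we have $b_{n_*}=1+a^2/L$, so the filter variance at time $i+1$ is $\chi(L)$. Thus $\ell(\Psi(L))=L$. Taking $i=1$ shows that $\Sigma_{3|2}$ lies on the curve for every initial covariance, which is (b). Under the CIKF initialization, $\Xi_0=\diag\{R_j\}$ and $\Var w_0=\Sigma_0$, so \eqref{eq:Lomega} gives (c).

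\emph{The map on the curve.} If \eqref{eq:type} holds at time $i$, then $b_j=1+a^2/(L+s_j)$ at time $i+1$. Hence
\[
\xi^j_{i+1}=r^j_{i+1}-\gamma^j(\omega_i-s_jr^{j'}_i),
\]
where $\gamma^j$ equals $\gamma_1$ on $\mathcal C_1$ and $\gamma_2$ on $\mathcal C_2$. With $\gamma=(\gamma^j)_j$, we get $\Xi_{i+1}=\diag\{R_j+s_j(\gamma^j)^2\}+L\gamma\gamma^T$. The Sherman--Morrison formula yields
\[
1+\one^T\Xi_{i+1}^{-1}\one=1+\pi_1+\pi_2-\frac{L(\pi_1\gamma_1+\pi_2\gamma_2)^2}{1+L(\pi_1\gamma_1^2+\pi_2\gamma_2^2)}=\phi(L).
\]
So \eqref{eq:type} holds at time $i+1$ with $\phi(L)$ in place of $L$. This formula and \eqref{eq:phi} also show that $1\le\phi(L)\le\overline L$, which completes (a). \qed

\subsection{Proof of Lemma~\ref{lem:persist}}

(a) Let $\Theta$ be the derivative of $\Phi_0^p$ at its fixed point $\Psi(L_*)$. By Lemma~\ref{lem:reduce}(a), $\Psi'(L_*)\neq0$ and $\Theta\Psi'(L_*)=\vartheta\Psi'(L_*)$. By Lemma~\ref{lem:reduce}(b), $\Phi_0^{3p}=\Psi\circ\ell\circ\Phi_0^{3p}$, so the range of $\Theta^3$ lies in the span of $\Psi'(L_*)$. The only eigenvalues of $\Theta$ are therefore $\vartheta$ and $0$. The implicit function theorem gives the fixed point for small $\delta$.

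If $|\vartheta|<1$, choose a norm in which $\Theta$ is a strict contraction. By continuity, there is a closed ball around $\Psi(L_*)$ that $\Phi_\delta^p$ maps contractively into itself for all small $\delta$. Under the last hypothesis, the covariance sequence for $\delta=0$ reaches the interior of this ball in finitely many steps, by Lemma~\ref{lem:reduce}(a),(c). The same then holds for small $\delta$.

(b) Let $\mathcal K\subset(0,\infty)$ be a compact interval containing $[1,\overline L]$ and all the values of $\Lin$, and let $\Gamma=\Psi(\mathcal K)$. By Lemma~\ref{lem:reduce}, $\Phi_0(\Gamma)\subseteq\Gamma$ and $\Phi_0^4(\mathcal P)\subseteq\Gamma$.

Let $\mathcal U\subset\mathcal P$ be any compact neighborhood of $\Gamma$. Since $\Phi^4_\delta\to\Phi^4_0$ uniformly on $\mathcal U$, we have $\Phi_\delta^4(\mathcal U)\subseteq\mathcal U$ for small $\delta$. The four matrices $\Sigma_{2|1},\dots,\Sigma_{5|4}$ lie in $\Gamma$ when $\delta=0$, so they lie in $\mathcal U$ for small $\delta$, uniformly in $\Sigma_0$. Hence $\Sigma_{i+2|i+1}\in\mathcal U$ for all $i\ge0$.

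The function $(\delta,\Sigma)\mapsto\ell(\Phi_\delta(\Sigma))-\phi(\ell(\Sigma))$ is defined and continuous near the compact set $\{0\}\times\Gamma$, and it vanishes there. Choosing first $\mathcal U$ and then $\delta$ small gives $|L_{i+1}-\phi(L_i)|<\eta$ for all $i$. The claims about $L_0$ and about continuity in $\Sigma_0$ follow directly from Lemma~\ref{lem:reduce}. \qed

\subsection{Proof of Lemma~\ref{lem:scale}}

Put $\theta=\gamma_1/\gamma_2$, $\lambda=\pi_1/\pi_2$, and $q=1/(L\gamma_2^2)$. Dividing the numerator and the denominator in \eqref{eq:phi} by $L\gamma_2^2\pi_2$ gives
\begin{equation}
\label{eq:phi2}
\phi(L)=1+\frac{(1+\lambda)q+\lambda\pi_2(\theta-1)^2}{1+\lambda\theta^2+q/\pi_2}.
\end{equation}
Under \eqref{eq:scaling},
\[
\frac{\theta-1}{\mu s}=\zeta(L)\frac{L+a^2}{L+a^2+s},\qquad
\frac1\lambda=(1+\mu s)\Big(1+\frac{a^2s\tau_1}{(L+a^2+s)^2}\Big),\qquad
q=\frac{(L+a^2)^2}{a^2m^4L}.
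\]
Moreover, $s\tau_1\to0$, $\pi_2\mu^2s^2\to2(1+a^2)\beta$, and $\pi_2\asymp m^6$, where $\asymp$ means equality up to factors bounded above and below. Since $a\ne0$, we obtain, uniformly in $L>0$,
\begin{equation}
\label{eq:uniform}
\phi(L)=1+\frac{(1+o(1))\,q+(1+a^2)\beta\,\zeta(L)^2+o(1)}{1+o(1)+q/(2\pi_2)} .
\end{equation}

(a) On compact subsets of $(0,\infty)$, the explicit expressions above show that $q\to0$, $\lambda\to1$, and $(\theta-1)/(\mu s)\to\zeta$ in $C^1$. By \eqref{eq:phi2}, $\phi\to1+(1+a^2)\beta\zeta^2$ in $C^1$. The claim follows from the identity
\begin{equation}
\label{eq:conj}
\zeta\big(1+(1+a^2)\beta t^2\big)=f(t).
\end{equation}

(b) Suppose that $L\asymp m^k$ with $k>0$. Then $q\asymp m^{k-4}$ and $\zeta(L)\to1$. If $4<k<10$, then \eqref{eq:uniform} gives $\phi(L)\asymp m^{k-4}$. If $0<k<4$, then \eqref{eq:uniform} and \eqref{eq:conj} give $\zeta(\phi(L))\to f(1)$. For fixed $\Sigma_0$, the exponents along the orbit of $\Lin$ are $6$ and $2$. For $\Sigma_0=m^{-9}$, they are $9$, $5$, and $1$. \qed

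\begin{center}\textbf{Proof of Theorems}\end{center}

\subsection{Proof of Theorem~\ref{thm:bounded}}

The first inequality in \eqref{eq:main} follows from \eqref{eq:own}.

Let $\mathcal O=\langle\ran H^T\rangle$. By connectedness, $\mathcal O=\langle\mathcal Y^n_D\rangle$ for every $n$. So Lemma~\ref{lem:spread} bounds $\Var(c^T\beps^n_{i|i-1})$ for $c\in\mathcal O$ and $i\ge M(D+1)$. If $(A,H)$ is observable, then $\mathcal O=\R^M$, and summing over the coordinate vectors finishes the proof.

In general, let $\mathcal S$ be the real spectral subspace of $A^T$ for the eigenvalues of modulus at most $\rho_0$. The eigenvalues of $A^T$ on $\R^M/\mathcal O$ are the unobservable eigenvalues. So the complementary spectral subspace lies in $\mathcal O$, and $\R^M=\mathcal O+\mathcal S$. Iterating \eqref{eq:errpred} and \eqref{eq:own} gives
\[
\Var(c^T\beps^n_{i|i-1})\le\|\Sigma_0\|\,\|(A^T)^ic\|^2+\|V\|\sum_{k<i}\|(A^T)^kc\|^2 .
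\]
For $c\in\mathcal S$, we have $\|(A^T)^kc\|=O(\varrho^k)$. Splitting each coordinate vector into a part in $\mathcal O$ and a part in $\mathcal S$ proves \eqref{eq:main}.

For the converse, let $\Pi$ be the orthogonal projector onto the unobservable subspace, and choose $t>0$ with $t\Pi\preceq V$. We may realize $\bv_i$ as a sum of two independent Gaussian vectors, one of which, $\bv_i'$, has covariance $t\Pi$. The component $\bx'_i=\sum_{k<i}A^k\bv'_{i-1-k}$ of the field stays in the unobservable subspace. It is therefore independent of the observations and of $\bx_i-\bx_i'$, jointly. Since $\rho_0\ge1$, every estimator has MSE at least
\[
\E\|\bx'_i\|^2\ge t\sum_{k<i}\|A^k\Pi\|^2\ge ti ,
\]
which is unbounded. \qed

\subsection{Proof of Theorem~\ref{thm:constant}}

Let $q=\rank H$. If $q=0$, then $A$ has spectral radius $\rho_0$, and zero gains suffice. Otherwise, choose rows $h_1^T,\dots,h_q^T$ of $H$ that form a basis of its row space, and let row $k$ belong to agent $n_k$. For each $k$, choose a spanning tree directed away from $n_k$. Let $\pa_k(n)\in\Omega_n$ be the parent of $n\ne n_k$ in this tree.

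\emph{Form of the gains.} Define $\bm\iota^n_i\in\R^q$, a fixed linear function of $\widetilde\bnu^n_i$, by
\[
[\bm\iota^n_i]_k=\begin{cases}
h_k^T\overline H_n^\dagger\big(\widetilde\bz^n_i-\widetilde H_n\hy^n_{i|i-1}\big), & n=n_k,\\[2pt]
h_k^TG^\dagger\big(\hy^{\pa_k(n)}_{i|i-1}-\hy^n_{i|i-1}\big), & n\ne n_k .
\end{cases}
\]
Let $\Lambda=[\Lambda_1,\dots,\Lambda_q]\in\R^{M\times q}$ be such that $G\Lambda$ has rank $q$. Choose $\widehat B^n$ so that $\widehat B^n\widetilde\bnu^n_i=G\Lambda\bm\iota^n_i$, and put $K^n=\Lambda(G\Lambda)^\dagger$.

If $\hy^n_{i|i-1}=G\hx^n_{i|i-1}$, then $\bnu^n_i=G\Lambda\bm\iota^n_i$. Hence $\hx^n_{i|i}=\hx^n_{i|i-1}+\Lambda\bm\iota^n_i$ and $\hy^n_{i|i}=G\hx^n_{i|i}$. By \eqref{eq:pred} and induction, these identities hold at all times. Using \eqref{eq:ranges}, we obtain
\begin{equation}
\label{eq:closed}
\beps^n_{i+1|i}=A\Big(\beps^n_{i|i-1}-\sum_{k=1}^q\Lambda_kh_k^T\big(\beps^n_{i|i-1}-\beps^{\pa_k(n)}_{i|i-1}\big)\Big)+\bm w^n_i .
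\end{equation}
Here the parent's error is read as zero when $n=n_k$, and $\bm w^n_i$ is a fixed linear function of $\bv_i$ and $\br^n_i$. Let $F(\Lambda)$ be the transition matrix of the stacked system \eqref{eq:closed}. It is defined for every $\Lambda$ and is continuous in $\Lambda$.

\emph{Choice of $\Lambda$.} We use the decomposition of \cite{mitra}. Let $\mathcal O_k=\langle\operatorname{span}\{h_1,\dots,h_k\}\rangle$, with $\mathcal O_0=\{0\}$. As coordinate functionals, take a basis adapted to the chain $\mathcal O_1\subseteq\dots\subseteq\mathcal O_q\subseteq\R^M$. This splits the state into $q+1$ blocks, some possibly empty. The matrix $A$ becomes block lower triangular, and $h_k^T$ involves only the blocks $1,\dots,k$.

Let $h_{kk}^T$ be the $k$th block of $h_k^T$. The pair $(A_{kk},h_{kk}^T)$ is observable, because $h_k$ generates $\mathcal O_k/\mathcal O_{k-1}$ under $A^T$. The last diagonal block $A_{q+1,q+1}$ carries the unobservable eigenvalues.

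The pair $(A_{kk},h_{kk}^TA_{kk})$ has no unobservable eigenvalue other than zero. By pole placement, some $g_k$ makes $(I-g_kh_{kk}^T)A_{kk}$ nilpotent, and then $A_{kk}(I-g_kh_{kk}^T)$ is nilpotent too. Let the $k$th column of $\Lambda^0$ equal $g_k$ in block $k$ and zero elsewhere.

Order the error blocks first by $k$, and then by depth in the $k$th tree. For $\Lambda=\Lambda^0$, block $k$ of agent $n$ in \eqref{eq:closed} depends only on itself, on block $k$ of $\pa_k(n)$, and on blocks with smaller index. So $F(\Lambda^0)$ is block triangular, with diagonal blocks $A_{kk}(I-g_kh_{kk}^T)$ and $A_{q+1,q+1}$. Its spectral radius is $\rho_0$.

\emph{The rank condition.} In the original coordinates, put $U=[h_1,\dots,h_q]$ and $\Lambda=\Lambda^0+tU$. The polynomial $\det(U^T\Lambda)$ in $t$ has the nonzero leading coefficient $\det(U^TU)$. Since $\ker G=\ker U^T$, the matrix $G\Lambda$ has rank $q$ for all small $t\neq0$. For small $t$, the spectral radius of $F(\Lambda)$ is also less than $\varrho$.

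With this $\Lambda$, we have $\Sigma_{i+1|i}=F\Sigma_{i|i-1}F^T+Q$ for a constant matrix $Q$. The conclusion follows with $\Sigma_\infty=\sum_{k\ge0}F^kQ(F^T)^k$. \qed

\subsection{Proof of Theorem~\ref{thm:cycles}}

We use the network of Section~\ref{sec:riccati} with the parameters \eqref{eq:scaling}. In each part, we first fix $\alpha$ and $\beta$, then take $m$ large, and finally take $\delta>0$ small.

(a) Let $\alpha=2$, so that $f$ is even and $f(0)=-1$. We first find $\beta$ for which the critical point $0$ has least period $p$.

For $\beta=16$, the map $f$ sends $[1/2,1]$ into itself, so every iterate of $1$ is positive. The only $\beta$ with $f(1)=0$ is $\beta_2=1$. Suppose that $\beta_k$ is the largest $\beta<16$ with $f^{k-1}(1)=0$. At this parameter, $f^k(1)=-1$. By the intermediate value theorem, $f^k(1)$ vanishes for some $\beta\in(\beta_k,16)$, and we let $\beta_{k+1}$ be the largest such value. Thus $\beta_2<\beta_3<\cdots$.

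Take $\beta=\beta_p$. By maximality of the earlier parameters, $f^k(1)\ne0$ for $k<p-1$. Since $f^2(0)=f(-1)=f(1)$, the point $0$ has least period $p$. Its cycle lies in $[-1,1)$, contains $-1$ and $f(1)$, and has multiplier zero.

By Lemma~\ref{lem:scale}(a), there is a fixed interval around $f(1)$ that $f_m^p$ maps contractively into itself for all large $m$. So $f_m$ has an attracting cycle of least period $p$, which tends to the cycle of $f$. By Lemma~\ref{lem:scale}(b), it attracts the orbit of $\zeta(\Lin)$.

Lemma~\ref{lem:persist}(a) now gives an attracting cycle of $\Phi_\delta$ to which the covariances converge. For small $\delta$, the function $\ell$ takes $p$ distinct values on it. So its least period is $p$, and $\MSE_i$ has exactly $p$ limit points, all positive, by \eqref{eq:readout}.

The points $\zeta=-1$ and $\zeta=0$ correspond to $L=1$ and $L=2+a^2$. As $m\to\infty$, we have $\chi(L)\to1+a^2/L$ locally uniformly. The ratio of two of the limit points can therefore be made arbitrarily close to
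\[
\frac{1+a^2}{1+a^2/(2+a^2)}=1+\frac{a^2}2>1+\frac{a^2}3 .
\]

(b) Let $\alpha=1$ and $\beta=25/4$. Then $f$ has the fixed points $0$, $1/5$, and $4/5$, with multipliers $0$, $8/5$, and $2/5$. By Lemma~\ref{lem:scale}(a), $f_m$ has three nearby fixed points with nearby multipliers. Apply Lemma~\ref{lem:persist}(a) to each of them with $p=1$.

(c) We use the classical interval covering argument \cite{liyorke}. Let $\alpha=2$ and $\beta=4$, and put
\[
\mathcal I=\big[-\tfrac34,-\tfrac13\big],\qquad \mathcal I_0=\big[-\tfrac34,-\tfrac{11}{20}\big],\qquad \mathcal I_1=\big[-\tfrac9{20},-\tfrac13\big].
\]
Direct evaluation gives
\begin{gather}
f^2\big(-\tfrac34\big)=f^2\big(-\tfrac13\big)=-\tfrac{69}{269}>-\tfrac13+\tfrac1{20},\qquad
\max\Big\{f^2\big(-\tfrac{11}{20}\big),\,f^2\big(-\tfrac9{20}\big)\Big\}<-\tfrac9{10}, \label{eq:cover}\\
f(1)=\tfrac35,\qquad f^2(1)=\tfrac{11}{61}>-\tfrac13,\qquad f^3(1)=-\tfrac{3237}{4205}<-\tfrac34 . \label{eq:start}
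\end{gather}

Let $\Sigma_0$ range over $\mathcal S_0=[m^{-9},1]$, and put $\zeta_i=\zeta(L_i)$. By Lemma~\ref{lem:scale}, Lemma~\ref{lem:persist}(b), and \eqref{eq:start}, we can choose $m$ and then $\delta$ so that each $\zeta_i$ is continuous on $\mathcal S_0$ and the following hold.
\begin{itemize}
\item We have $\zeta_4<-3/4$ at $\Sigma_0=1$, and $\zeta_4>-1/3$ at $\Sigma_0=m^{-9}$.
\item For all $i$, we have $|\zeta_{i+2}-f^2(\zeta_i)|<1/20$ whenever $\zeta_i\in\mathcal I$.
\end{itemize}

The first property gives $\zeta_4(\mathcal S_0)\supseteq\mathcal I$. Suppose that $\mathcal S_k$ is a compact interval with $\zeta_{4+2k}(\mathcal S_k)\supseteq\mathcal I$. By continuity, it has a compact subinterval $\mathcal S_{k+1}$ with $\zeta_{4+2k}(\mathcal S_{k+1})=\mathcal I_{\sigma_k}$. By \eqref{eq:cover} and the second property, $\zeta_{6+2k}$ takes values on both sides of $\mathcal I$ on $\mathcal S_{k+1}$. Hence $\zeta_{6+2k}(\mathcal S_{k+1})\supseteq\mathcal I$, and the construction continues.

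The nested compact intervals $\mathcal S_k$ have a common point $\Sigma_0$. For this point, $\zeta_{4+2k}\in\mathcal I_{\sigma_k}$ for all $k$. By \eqref{eq:readout}, the claim holds with $E_\sigma=\chi(\zeta^{-1}(\mathcal I_\sigma))$, $\sigma=0,1$. \qed

%==================================================================
\end{document}
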